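\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rmG}{\mathrm{G}}
\newcommand{\rmK}{\mathrm{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\SS}{\mathrm{SS}}
\newcommand{\ov}{\overline}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
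\newcommand{\sig}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\RG}[1]{\langle#1\rangle}
\newcommand{\DB}[1]{\llbracket#1\rrbracket}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-Ind}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}

\title{A short proof that special universal supersingular representations are non-admissible and of infinite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/\Qp$ be a finite extension. For $K$ unramified, Feng, Lee, Li, McDonald and Reddy proved that the universal supersingular representation of $\GL_n(K)$ attached to a $3n$-deep Serre weight in a special alcove is neither admissible nor of finite length. We give a short proof that involves no Galois representations. It applies to every $K$ and to $1$-deep weights. We lift the Hecke operators to a quotient of a Weyl module and use automorphic forms with values in a division algebra.
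\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $K/\Qp$ be a finite extension with residue field $k$, and let $\F$ be a field containing $k$. Put $\rmG:=\GL_n(K)$ and $\rmK:=\GL_n(\cO_K)$. To an irreducible $\F$-representation $\sig$ of $\GL_n(k)$ and a scalar $t\in\F^\times$ one attaches the \emph{universal supersingular representation}
\[
\SS_t(\sig):=\cind_\rmK^\rmG\sig/(T_1,\dots,T_{n-1},T_n-t),
\]
where the $T_i$ are the standard Hecke operators. Over $\ov{\F}_p$, the irreducible admissible quotients of these representations are the supersingular representations, from which all irreducible admissible representations of $\rmG$ are built \cite{Her}.

For $\GL_2(\Qp)$, Breuil \cite{Bre} proved that $\SS_t(\sig)$ is itself irreducible and admissible. For $\GL_2$ over any other $K$, admissibility fails \cite{Schein,Hendel,Schraen,Wu}. Feng, Lee, Li, McDonald and Reddy \cite{FLLMR} treated $n\ge3$. They showed that $\SS_t(\sig)$ is non-admissible and of infinite length when $K$ is unramified and $\sig$ is $3n$-deep in a special alcove. Their proof finds a family of Galois representations by intersecting local model charts of the Emerton--Gee stack. It then passes to representations of $\rmG$ through globalization, Taylor--Wiles patching and mod $p$ local-global compatibility.

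\subsection{Result and method}
We prove the following statement, which contains the main theorem \cite[Theorem 5.1]{FLLMR}. The hypotheses are recalled in \S\ref{sub:special}.

\begin{thm}[Theorem \ref{thm:main}]
Let $K/\Qp$ be any finite extension, and let $\sig$ be a $1$-deep Serre weight in a special alcove. For every $t\in\F^\times$, the representation $\SS_t(\sig)$ is non-admissible and of infinite length.
\end{thm}

No result of \cite{FLLMR} is used. Besides basic facts on Serre weights and their Hecke algebras, we need wall-crossing for the algebraic group $\GL_n$, the comparison of compact and parabolic induction, Lazard's theorems on compact $p$-adic groups, and the compactness of the adelic quotient of a definite unitary group.

The proof has three ingredients.
\begin{enumerate}
\item A special alcove has a lower wall orthogonal to the highest root. Crossing it gives an extension $0\to R\to V\to\sig\to0$. The highest root involves every simple root, and for this reason all of $T_1,\dots,T_{n-1}$ lift to maps $\cind_\rmK^\rmG\sig\to\cind_\rmK^\rmG V$ (Proposition \ref{prop:V}).
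\item For a suitable compact open subgroup $\ov B_0$ of a Borel subgroup, $H^*(\ov B_0,\pi)$ carries a Hecke operator $h$. Finiteness conditions on $\pi$ restrict this $\F[h]$-module (Proposition \ref{prop:obstruction}).
\item The group algebra of a suitable cocompact lattice embeds in a division algebra $D$. By linear algebra over $D$, the space $\Omega$ of $D$-valued automorphic forms contains a principal series $\Pi$ with transcendental parameters (Proposition \ref{prop:PS}).
\end{enumerate}
We map $R$ to $\Pi$ and extend this to a map $V\to\Omega$. By (1), we can arrange that the representation $\pi$ generated by $\sig$ in $\Omega/\Pi$ is a successive extension of finitely many quotients of $\SS_t(\sig)$. A connecting homomorphism detects the parameters of $\Pi$ in $H^*(\ov B_0,\pi)$, and (2) gives both conclusions.

Several of these ideas come from earlier work. The choice of a second weight across the wall, and the use of principal series of that weight inside automorphic forms, are from \cite{FLLMR}. The factorization in (1) is a relative of weight cycling \cite{EGH}. The operator $h$ and Lemmas \ref{lem:top} and \ref{lem:contract} are adapted from Emerton's higher ordinary parts \cite{Em}, and related cohomological arguments for $\GL_2$ appear in \cite{Schraen,Wu}. Cocompact lattices serve as a source of admissible representations in \cite{HKV}. Embedding a group algebra in the fraction field of an Iwasawa algebra is a device from the study of $L^2$-Betti numbers \cite{FL,BLLS}.

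\subsection{Notation}
Let $\varpi$ be a uniformizer of $K$ and $q=p^f=\#k$. Let $G=\GL_n$ with $n\ge2$. We write $T$ for the diagonal torus, and $B=TU$ and $\ov B=T\ov U$ for the upper and lower triangular Borel subgroups. The simple and positive roots are $\Delta\subset\Phi^+$, the highest root is $\al_0=(1,0,\dots,0,-1)$, and $\eta=(n-1,\dots,1,0)$. For $1\le i\le n$, let $\om_i$ be the cocharacter $(1,\dots,1,0,\dots,0)$ with $i$ ones. Let $M_i=\GL_i\times\GL_{n-i}$, and let $N_i\subset U$ and $\ov N_i\subset\ov U$ be the corresponding unipotent radicals.

Representations of $p$-adic groups are smooth, with coefficients in $\F$. Representations of $G(k)$ are inflated to $\rmK$. We abbreviate $\cind_\rmK^\rmG$ to $\cind$, and $[1,v]\in\cind V$ is the function supported on $\rmK$ with value $v$ at $1$. A \emph{division algebra} is a division ring containing $\F$ in its center. It may have infinite dimension over $\F$.

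\section{Representation theory}

\subsection{Preliminaries}
The references in this subsection work over an algebraically closed field. The objects involved are defined over $k$, so the statements hold over $\F$.

\subsubsection*{Serre weights}
For a dominant weight $\lam$, let $\nabla(\lam)$ be the algebraic representation of $G_{/\F}$ induced from the character $\lam$ of $\ov B$, and let $L(\lam)$ be its simple socle. Recall that $\lam$ is \emph{$q$-restricted} if $0\le\RG{\lam,\al^\vee}\le q-1$ for all $\al\in\Delta$. The Serre weights, that is, the irreducible representations of $G(k)$, are the restrictions $F(\lam):=L(\lam)|_{G(k)}$ with $\lam$ $q$-restricted. Two such $\lam$ give the same Serre weight exactly when they differ by a multiple of $(q-1,\dots,q-1)$. The coinvariants $F(\lam)_{\ov U(k)}$ form a line on which $T(k)$ acts by $\lam$. See \cite[\S2.1]{Her}.

We call $\mu$ \emph{strictly restricted} if $0<\RG{\mu,\al^\vee}<q-1$ for all $\al\in\Delta$. In that case $F(\mu)$ is the only Serre weight whose $\ov U(k)$-coinvariants are $\mu|_{T(k)}$.

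\subsubsection*{Hecke operators}
Let $V_1,V_2$ be finite-dimensional representations of $G(k)$. The $\rmG$-maps $\cind V_1\to\cind V_2$ correspond to compactly supported $\rmK$-bi-equivariant functions $\rmG\to\Hom_\F(V_1,V_2)$. Conjugation by $\om_i(\varpi)$ takes the block matrix $\left(\begin{smallmatrix}a&b\\ \varpi c&d\end{smallmatrix}\right)$ to $\left(\begin{smallmatrix}a&\varpi b\\ c&d\end{smallmatrix}\right)$. Hence evaluation at $\om_i(\varpi)^{-1}$ identifies the functions supported on $\rmK\om_i(\varpi)^{-1}\rmK$ with
\begin{equation}\label{eq:hecke}
\Hom_{M_i(k)}\bigl((V_1)_{\ov N_i(k)},V_2^{N_i(k)}\bigr).
\end{equation}

For $\sig=F(\lam)$, the subspace $\sig^{N_i(k)}$ is the sum of the weight spaces $L(\lam)_\nu$ with $\RG{\nu,\om_i}=\RG{\lam,\om_i}$. The operator $T_i$ corresponds to the projection onto this subspace along the other weight spaces. In particular, $T_n$ is the action of the central element $\varpi$. By \cite[\S\S2.1--2.2]{Her},
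\[
\cH(\sig):=\End_\rmG(\cind\sig)=\F[T_1,\dots,T_{n-1},T_n^{\pm1}].
\]

\begin{thm}[{\cite[Theorem 3.1]{Her}, \cite[Theorem 1.2]{HV}}]\label{thm:HV}
Let $\mu$ be strictly restricted and $\sig'=F(\mu)$. Let $E$ be an $\cH(\sig')$-module on which every $T_i$ is invertible. Let $T(K)$ act on $E$ so that $T(\cO_K)$ acts by $\mu$ and $\om_i(\varpi)$ acts by $T_i$. Then there is a $\rmG$-isomorphism
\[
\cind\sig'\otimes_{\cH(\sig')}E\xrightarrow{\ \sim\ }\Ind_{\ov B(K)}^\rmG E
\]
that sends $[1,v]\otimes e$ to a function with value $\ov ve$ at $1$. Here $\ov v$ is the image of $v$ in $\sig'_{\ov U(k)}\simeq\F$.
\end{thm}

The statement in \cite{HV} is the case $E=\cH(\sig')[T_1^{-1},\dots,T_{n-1}^{-1}]$. The general case follows because both sides are right exact in $E$ and commute with direct sums.

\subsection{Special alcoves}\label{sub:special}
A \emph{$p$-alcove} is a non-empty set of the form
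\[
C=\{x\in\mathbf{R}^n : pm_\al<\RG{x+\eta,\al^\vee}<p(m_\al+1)\text{ for all }\al\in\Phi^+\},\qquad m_\al\in\Z.
\]
It is \emph{restricted} if $m_\al=0$ for all $\al\in\Delta$. Put $\ell(C):=\sum_{\al\in\Phi^+}m_\al$, which is the usual length when $C$ is restricted. One writes $C'\uparrow C$ if $C$ is obtained from $C'$ by a chain of reflections in hyperplanes $\RG{x+\eta,\al^\vee}=pm$, each of which increases $\RG{x,\al^\vee}$. Every step of such a chain strictly increases $\ell$ \cite[II.6.6]{Jan}.

By Steinberg's theorem, a Serre weight is a tensor product $\sig=\bigotimes_jL(\lam_j)$. Here $j$ runs over the embeddings $k\to\F$, each $\lam_j$ is $p$-restricted, and $G(k)$ acts on the $j$th factor through $j$. In terms of alcoves, the conditions of \cite[\S\S2.1, 2.3]{FLLMR} read as follows.
\begin{itemize}
\item The weight $\sig$ is \emph{$m$-deep} if every $\RG{\lam_j+\eta,\al^\vee}$ with $\al\in\Phi^+$ has distance greater than $m$ from $p\Z$. Each $\lam_j$ then lies in a restricted $p$-alcove $C_j$.
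\item It lies \emph{in a special alcove} if, for some $j$, there is a restricted $p$-alcove $C'\uparrow C_j$ with $\ell(C_j)=\ell(C')+1$ such that the element of the affine Weyl group taking $C'$ to $C_j$ has linear part $s_{\al_0}$. (The root $\al_0$ is the only positive root that belongs to no proper standard Levi subgroup.)
\end{itemize}
We use these conditions only through the next definition and lemma.

\begin{defn}
A pair of weights $(\lam,\mu)$ is \emph{special} if
\begin{enumerate}
\item $\lam$ is $q$-restricted and $\mu$ is strictly restricted;
\item $\lam$ and $\mu$ lie in adjacent $p$-alcoves and are mirror images in the common wall; and
\item $\lam-\mu$ is a positive multiple of $\al_0$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:pair}
Let $\sig$ be a $1$-deep Serre weight in a special alcove. For a suitable choice of the embedding $k\subset\F$, there is a special pair $(\lam,\mu)$ with $\sig=F(\lam)$.
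\end{lem}

\begin{proof}
Take $j$ and $C'$ as above. As $\ell(C_j)=\ell(C')+1$, the chain from $C'$ to $C_j$ consists of one reflection, whose root must be $\al_0$. It takes $\lam_j$ to $\mu_j=\lam_j-c\al_0\in C'$ with $c>0$. Since $\RG{\al_0,\al^\vee}\ge0$ for all $\al\in\Phi^+$, no $m_\al$ increases on passing from $C_j$ to $C'$. Their sum drops by one, so exactly one hyperplane separates the two alcoves. They are therefore adjacent. Reflections preserve depth and $C'$ is restricted, so $0<\RG{\mu_j,\al^\vee}<p-1$ for all $\al\in\Delta$.

Embed $k$ in $\F$ by $j$. Steinberg's theorem gives $\sig=F(\lam_j+p\nu)$ for some $p^{f-1}$-restricted $\nu$. Translation by $p\nu$ preserves the hyperplane arrangement, so $(\lam_j+p\nu,\mu_j+p\nu)$ is a special pair.
\end{proof}

\subsection{Lifting the Hecke operators}
Suppose that dominant weights $\mu<\lam$ lie in adjacent $p$-alcoves and are mirror images in the common wall. Translating $\nabla(\mu)$ onto the wall and back gives an extension of $\nabla(\lam)$ by $\nabla(\mu)$ with socle $L(\mu)$ \cite[Proposition II.7.19]{Jan}. The preimage of $L(\lam)$ is thus a non-split extension of algebraic representations
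\begin{equation}\label{eq:wall}
0\to\nabla(\mu)\to V'\to L(\lam)\to0.
\end{equation}

\begin{prop}\label{prop:V}
Let $(\lam,\mu)$ be a special pair and $\sig=F(\lam)$. There is an exact sequence $0\to R\to V\to\sig\to0$ of finite-dimensional representations of $G(k)$ with the following properties.
\begin{enumerate}
\item There is a non-zero $\ov B(k)$-equivariant map $R\to\mu$.
\item The image of $R$ in $V_{\ov U(k)}$ is zero.
\item For $1\le i\le n-1$, the operator $T_i$ is a composite of $\rmG$-maps $\cind\sig\xrightarrow{\widetilde T_i}\cind V\to\cind\sig$, the second being the natural one.
\end{enumerate}
\end{prop}

\begin{proof}
In \eqref{eq:wall}, let $v\in V'$ be a non-zero vector of the highest weight $\lam$. Let $V$ be the algebraic subrepresentation that it generates, and put $R:=V\cap\nabla(\mu)$. Then $V/R=L(\lam)$, and $R\ne0$ because \eqref{eq:wall} does not split. Frobenius reciprocity applied to $R\subset\nabla(\mu)$ gives (1).

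For (2), note that $\nu:=(q-1)\eta-\lam$ is dominant. The Weyl module of highest weight $(q-1)\eta$ is the simple Steinberg module $\mathrm{St}$ \cite[II.3.18]{Jan}. By its universal property, it maps to $V\otimes L(\nu)$ with the product of the highest weight vectors in the image. Composing with the $\ov B$-map $L(\nu)\to\nu$ gives a $\ov U$-map $\mathrm{St}\to V$ whose image contains $v$. This map is surjective, since $v$ generates $V$ under the algebraic group $\ov U$. As $\mathrm{St}|_{G(k)}$ is a Serre weight, we get $\dim V_{\ov U(k)}\le1$. The surjection $V_{\ov U(k)}\to\sig_{\ov U(k)}$ is therefore bijective, which proves (2).

For (3), let $V_i\subset V$ be the sum of the weight spaces $V_\xi$ on which $\RG{\xi,\om_i}$ takes its largest value $\RG{\lam,\om_i}$. It is stable under $M_i$ and fixed by $N_i$. Since $\RG{\al_0,\om_i}=1$, every weight $\xi$ of $R$ satisfies
\[
\RG{\xi,\om_i}\le\RG{\mu,\om_i}<\RG{\lam,\om_i}.
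\]
So $V_i$ maps isomorphically onto $\sig^{N_i(k)}$. By \eqref{eq:hecke}, the composite $\sig_{\ov N_i(k)}\simeq\sig^{N_i(k)}\simeq V_i\subset V^{N_i(k)}$ defines the required map $\widetilde T_i$.
\end{proof}

\section{Admissibility and cohomology}
Put
\[
s:=\prod_{i=1}^{n-1}\om_i(\varpi)^{-1}=\mathrm{diag}(\varpi^{1-n},\dots,\varpi^{-1},1),\qquad J:=s^{-a}\bigl(1+p^2\mathrm{Mat}_n(\cO_K)\bigr)s^a,
\]
where $a$ is so large that $\ov U(\cO_K)\subset J$. Then $J$ is a uniform pro-$p$ group, and $J=\ov B_0U_0$ with $\ov B_0:=J\cap\ov B(K)$ and $U_0:=J\cap U(K)$. We have $s\ov B_0s^{-1}\subset\ov B_0$, and the groups $s^{-m}U_0s^m$ decrease to $\{1\}$ as $m\to\infty$.

\subsection{Admissibility over a division algebra}\label{sub:D}
Let $D$ be a division algebra and $H$ a uniform pro-$p$ group. The graded ring of $\F_p\DB H$ for the augmentation ideal is a polynomial ring \cite[Theorem 7.24]{DDMS}. So $D\DB H$ is a complete filtered ring whose graded ring is a polynomial ring over $D$ in finitely many central variables. It follows that \emph{$D\DB H$ is a left and right Noetherian domain}.

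A \emph{$D$-admissible representation} is a right $D$-vector space $W$ with a smooth $D$-linear action of $\rmG$ such that $\dim_DW^J<\infty$. For $D=\F$ this is ordinary admissibility. A conjugate of $J$ acts trivially on any Serre weight $\sig$, so $\Hom_\rmG(\cind\sig,W)=\Hom_\rmK(\sig,W)$ is finite-dimensional over $D$ for such $W$.

\begin{lem}\label{lem:adm}
The class of $D$-admissible representations is closed under $D$-linear subquotients and extensions. If $W$ is $D$-admissible, then $\dim_DH^i(J,W)<\infty$ for all $i$.
\end{lem}

\begin{proof}
The usual proof applies. The $D$-dual of $C^\infty(J,D)$ is $D\DB J$. Taking annihilators embeds the set of $D[J]$-submodules of $C^\infty(J,D)$ in the set of left ideals of $D\DB J$, reversing inclusions. So $C^\infty(J,D)$ is Artinian.

For any smooth $D[J]$-module $W$, a $D$-linear retraction $W\to W^J$ induces a map $W\to C^\infty(J,W^J)$. It is injective on $J$-invariants, and hence injective because $J$ is pro-$p$. Thus $\dim_DW^J<\infty$ if and only if $W$ is Artinian over $D[J]$. This gives the first claim. By iterating, we also get a resolution of any such $W$ by finite sums of copies of the acyclic module $C^\infty(J,D)$. This gives the second.
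\end{proof}

\subsection{A Hecke operator on cohomology}
For a smooth representation $W$ of $\ov B(K)$, define $h$ to be the composite
\[
H^i(\ov B_0,W)\xrightarrow{\ s_*\ }H^i(s\ov B_0s^{-1},W)\xrightarrow{\ \cores\ }H^i(\ov B_0,W).
\]
Conjugation and corestriction are natural and commute with connecting maps. So $H^*(\ov B_0,-)$ is a $\delta$-functor with values in modules over the polynomial ring $\F[h]$. Let $d$ be the dimension of $\ov B_0$ as a $p$-adic Lie group.

\begin{lem}\label{lem:top}
We have $H^i(\ov B_0,W)=0$ for $i>d$, and there is a natural isomorphism $H^d(\ov B_0,W)\simeq W_{\ov B_0}$. There is $\kappa\in\F_p^\times$ such that, whenever $\ov B_0$ acts trivially on $W$, the operator $h$ acts on $H^d(\ov B_0,W)\simeq W$ by $\kappa s$.
\end{lem}

\begin{proof}
The group $\ov B_0$ is a torsion-free analytic pro-$p$ group, so it is a Poincar\'e group of dimension $d$ (\cite[V.2.5.8]{Laz}, \cite[I.4.5]{Ser}). Poincar\'e duality gives the first sentence for finite $\F_p[\ov B_0]$-modules, and the general case follows by taking direct limits. If the action is trivial, then $H^d(\ov B_0,W)=H^d(\ov B_0,\F_p)\otimes W$ and $h$ acts by $\kappa\otimes s$, where $\kappa$ is its action on the line $H^d(\ov B_0,\F_p)$. We have $\kappa\neq0$ because corestriction is surjective in the top degree \cite[I.3.3]{Ser}.
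\end{proof}

\begin{lem}\label{lem:contract}
If $W$ is $D$-admissible, then $H^i(\ov B_0,W)$ has a finite-dimensional $h$-stable $D$-subspace $I_0$ such that $h$ is locally nilpotent on $H^i(\ov B_0,W)/I_0$.
\end{lem}

\begin{proof}
The groups $J_m:=J\cap s^{-m}Js^m=\ov B_0(s^{-m}U_0s^m)$ decrease to $\ov B_0$. So $H^i(\ov B_0,W)$ is the increasing union of the images $I_m$ of $H^i(J_m,W)$. By Lemma \ref{lem:adm}, $I_0$ is finite-dimensional.

The open subgroup $J':=sJ_{m+1}s^{-1}=(s\ov B_0s^{-1})(s^{-m}U_0s^m)$ of $J_m$ satisfies $\ov B_0J'=J_m$ and $\ov B_0\cap J'=s\ov B_0s^{-1}$. The double coset formula therefore gives
\[
h\circ\res^{J_{m+1}}_{\ov B_0}=\res^{J_m}_{\ov B_0}\circ\cores_{J'}^{J_m}\circ s_*.
\]
Thus $hI_{m+1}\subset I_m$ for all $m\ge0$. In particular, $hI_0\subset I_0$ and $h^mI_m\subset I_0$.
\end{proof}

\begin{prop}\label{prop:obstruction}
Let $\pi$ be a smooth $\F[\rmG]$-module.
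\begin{enumerate}
\item If $\pi$ is admissible, then $H^*(\ov B_0,\pi)$ is a torsion $\F[h]$-module.
\item Suppose that $\pi$ has finite length and is an $\F[\rmG]$-submodule of a $D$-admissible representation $W$. Then all but finitely many monic irreducible $P\in\F[h]$ act bijectively on $H^*(\ov B_0,\pi)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Lemma \ref{lem:contract} with $D=\F$.

Call a representation \emph{good} if it satisfies the conclusion of (2). Direct summands of good representations are good. So are extensions, by the five lemma.

We claim that every $D$-admissible representation is good. In the notation of Lemma \ref{lem:contract}, each $P\neq h$ acts bijectively on the quotient by $I_0$. The kernels of the various $P$ on $I_0$ are $D$-subspaces whose sum is direct. So all but finitely many $P$ are injective on $I_0$, and hence bijective on it. This proves the claim.

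We now prove (2) by induction on the length of $\pi$. Let $\soc W$ be the socle of $W$ as an $\F[\rmG]$-module. It is $D$-stable, because $D$ acts by $\F[\rmG]$-endomorphisms. So $\soc W$ and $W/\soc W$ are $D$-admissible. The module $\soc\pi=\pi\cap\soc W$ is a direct summand of the semisimple module $\soc W$, so it is good. The quotient $\pi/\soc\pi$ embeds in $W/\soc W$, so it is good by induction. Hence $\pi$ is good.
\end{proof}

\section{Global methods}

\subsection{Global setup}

\begin{lem}\label{lem:lattice}
There is a torsion-free discrete cocompact subgroup $\Gamma\subset\SL_n(K)$ such that $\F[\Gamma]$ embeds in a division algebra $D$.
\end{lem}

\begin{proof}
By Krasner's lemma and weak approximation, $K$ is a completion of a totally real number field $F^+$. After adjoining a new real quadratic field in which $p$ splits, we may assume that $F^+$ has two distinct places $\fp,\fp'$ above $p$ with $F^+_\fp\simeq K$. Let $F$ be the composite of $F^+$ with an imaginary quadratic field in which $p$ splits. Let $\cG$ be the special unitary group of the form $\sum z_i\ov z_i$ on $F^n$. Then $\cG(F^+_\fp)\simeq\SL_n(K)$. As $\cG$ is compact at the infinite places, $\cG(F^+)$ is discrete and cocompact in $\cG(\mathbb A_{F^+}^\infty)$ \cite[Theorem 5.5]{PR}.

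Choose a compact open subgroup $C=\prod_{v\ne\fp}C_v$ of $\cG(\mathbb A_{F^+}^{\infty,\fp})$ such that $H:=C_{\fp'}$ is a uniform pro-$p$ group. Then $\Gamma:=\cG(F^+)\cap C$ is discrete and cocompact in $\SL_n(K)$. It embeds in $H$, so it is torsion-free and $\F[\Gamma]\subset\F\DB H$. The ring $\F\DB H$ is a Noetherian domain by \S\ref{sub:D}, and we take $D$ to be its division ring of fractions.
\end{proof}

Fix such $\Gamma$ and $D$, and fix $t\in\F^\times$. Define
\[
\Omega:=\{u:\rmG\to D\text{ locally constant} : u(\gamma\varpi^jg)=t^j\gamma\,u(g)\text{ for all }\gamma\in\Gamma,\ j\in\Z,\ g\in\rmG\}.
\]
The group $\rmG$ acts on $\Omega$ by right translation, and $D$ acts by right multiplication. The subgroup $\Gamma\times\varpi^\Z$ of $\rmG$ is discrete, torsion-free and cocompact. It therefore acts freely on $\rmG/\rmK$ with finitely many orbits. Hence $\Omega|_\rmK$ is a finite sum of copies of $C^\infty(\rmK,D)$. In particular, \emph{$\Omega$ is $D$-admissible, and it is injective as a smooth $\F[\rmK]$-module}.

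\subsection{A generic principal series}
Let $\mu$ be strictly restricted, and put $A:=\F[x_1^{\pm1},\dots,x_{n-1}^{\pm1}]$. We regard any $A$-module as a representation of $\ov B(K)$ that is trivial on $\ov U(K)$, as follows: $T(\cO_K)$ acts by $\mu$, the element $\om_i(\varpi)$ acts by $x_i$ for $i<n$, and $\om_n(\varpi)=\varpi$ acts by $t$. The pro-$p$ group $\ov B_0$ then acts trivially.

\begin{prop}\label{prop:PS}
There are a non-zero torsion-free $A$-module $E$ and a $D$-stable subrepresentation $\Pi\subset\Omega$ such that $\Pi\simeq\Ind_{\ov B(K)}^\rmG E$.
\end{prop}

\begin{proof}
Let $\sig'=F(\mu)$ and $X:=\cind\sig'/(T_n-t)$. The space
\[
\cM:=\Hom_\rmG(\cind\sig',\Omega)=\Hom_\Gamma(X,D)
\]
is finite-dimensional over $D$. The algebra $\cH(\sig')$ acts on it $D$-linearly, with $T_n$ acting by $t$.

We first show that $\F[T_1,\dots,T_{n-1}]$ acts faithfully on $\cM$. A non-zero polynomial $Q$ is non-zero on $X$, since otherwise it would be divisible in $\cH(\sig')$ by the injective operator $T_n-t$. The module $X$ is free over $\F[\Gamma]$, because $\Gamma\times\varpi^\Z$ acts freely on $\rmG/\rmK$. Since $\F[\Gamma]\subset D$, the elements of $\cM$ have no common kernel on $X$. Thus $Q\cM\ne0$.

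Choose $Q\ne0$ such that $E:=Q\cM$ has the least possible dimension over $D$. Then $E\neq0$. By minimality, every non-zero element of $\F[T_1,\dots,T_{n-1}]$ is surjective on $E$, and hence bijective. So $E$ is a torsion-free $A$-module, with $x_i$ acting by $T_i$. Theorem \ref{thm:HV} and evaluation give a map
\[
\iota:\Ind_{\ov B(K)}^\rmG E\simeq\cind\sig'\otimes_{\cH(\sig')}E\to\Omega.
\]
Its image $\Pi$ is $D$-stable because $E$ is.

If $\ker\iota\ne0$, then it contains a Serre weight $\tau$. We have
\[
\Hom_\rmK(\tau,\Ind_{\ov B(K)}^\rmG E)=\Hom_{T(k)}(\tau_{\ov U(k)},E).
\]
As $\mu$ is strictly restricted, it follows that $\tau\simeq\sig'$, embedded by $v\mapsto[1,v]\otimes e$ for some non-zero $e\in E$. The composite of this embedding with $\iota$ is $v\mapsto e([1,v])$, which is non-zero. This contradiction shows that $\iota$ is injective.
\end{proof}

\section{The main result}

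\begin{thm}\label{thm:main}
Let $\sig$ be a $1$-deep Serre weight in a special alcove or, more generally, let $\sig=F(\lam)$ for a special pair $(\lam,\mu)$. For every $t\in\F^\times$, the representation $\SS_t(\sig)$ is non-admissible and of infinite length.
\end{thm}

\begin{proof}
The representation $\SS_t(\sig)$ does not depend on the embedding $k\subset\F$, so by Lemma \ref{lem:pair} it suffices to treat a special pair $(\lam,\mu)$. Take $R\subset V$ from Proposition \ref{prop:V}, and $E$ and $\Pi\subset\Omega$ from Proposition \ref{prop:PS}. Let $\ev:\Pi\to E$ be evaluation at $1$, which is $\ov B(K)$-equivariant. The quotient $\Omega/\Pi$ is $D$-admissible by Lemma \ref{lem:adm}.

\medskip
\emph{Step 1: a subrepresentation of $\Omega/\Pi$.}
By Proposition \ref{prop:V}(1) and Frobenius reciprocity, there is a $\rmK$-map $\phi_0:R\to\Pi$ with $\ev\circ\phi_0\ne0$. Since $\Omega|_\rmK$ is injective, $\phi_0$ extends to a $\rmK$-map $V\to\Omega$. This gives a $\rmG$-map $\phi:\cind V\to\Omega$ that takes $\cind R$ into $\Pi$. It induces an element
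\[
\ov\phi\in\cN:=\Hom_\rmG(\cind\sig,\Omega/\Pi).
\]
Let $\cN_0\subset\cN$ be the image of $\Hom_\rmG(\cind\sig,\Omega)$. It is stable under $D$ and $\cH(\sig)$. For $i<n$, the map $\ov\phi\circ T_i$ lifts to $\phi\circ\widetilde T_i$ by Proposition \ref{prop:V}(3). So the class of $\ov\phi$ in $\cN/\cN_0$ is killed by $T_1,\dots,T_{n-1}$.

These operators commute and $\dim_D\cN<\infty$. For large $m$, Fitting's lemma gives
\[
\cN=\Bigl(\bigcap_{i<n}\ker T_i^m\Bigr)\oplus\Bigl(\sum_{i<n}T_i^m\cN\Bigr),
\]
and there is a compatible decomposition of $\cN/\cN_0$. The second component of $\ov\phi$ therefore lies in $\cN_0$. Lift it to a map $\cind\sig\to\Omega$, and subtract the composite $\cind V\to\cind\sig\to\Omega$ from $\phi$. This leaves $\phi$ unchanged on $\cind R$, and now $\ov\phi$ factors through
\[
S:=\cind\sig/(T_1^m,\dots,T_{n-1}^m,T_n-t).
\]
Let $\pi\subset\Omega/\Pi$ be the image of $\ov\phi$.

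A composition series of the Artinian local ring $\cH(\sig)/(T_1^m,\dots,T_{n-1}^m,T_n-t)$ induces a finite filtration of $S$ whose graded pieces are quotients of $\SS_t(\sig)$. So if $\SS_t(\sig)$ is admissible, or of finite length, then the same holds for $S$ and for its quotient $\pi$.

\medskip
\emph{Step 2: a non-zero connecting map.}
Put $Y:=\phi^{-1}(\Pi)$, so that the sequence
\[
0\to Y\to\cind V\to\pi\to0
\]
is exact. The image $E_0$ of $\ev\circ\phi:Y\to E$ is an $A$-submodule of $E$. Consider the $\F[h]$-linear map
\[
\partial:H^{d-1}(\ov B_0,\pi)\to H^d(\ov B_0,Y)\to H^d(\ov B_0,E_0)\simeq E_0.
\]
By Lemma \ref{lem:top}, $h$ acts on $E_0$ as the element $\kappa(x_1\cdots x_{n-1})^{-1}$ of $A$. We use this element to view $\F[h]$ as a subring of $A$.

We claim that $\partial\ne0$. By Lemma \ref{lem:top}, the image of the first arrow is the kernel of $Y_{\ov B_0}\to(\cind V)_{\ov B_0}$. Choose $r\in R$ with $\ev(\phi_0(r))\ne0$. Since $\ov U(\cO_K)\subset\ov B_0$, Proposition \ref{prop:V}(2) shows that the class of $[1,r]\in Y$ lies in that kernel. Its image in $E_0$ is $\ev(\phi_0(r))$, which proves the claim.

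\medskip
\emph{Step 3: non-admissibility.}
Suppose that $\SS_t(\sig)$ is admissible. Then $\pi$ is admissible, so the source of $\partial$ is a torsion $\F[h]$-module by Proposition \ref{prop:obstruction}(1). The target is torsion-free. This contradicts $\partial\neq0$.

\medskip
\emph{Step 4: infinite length.}
Suppose that $\SS_t(\sig)$ has finite length, so that $S$ and $\pi$ do as well. The kernel of $\cind V\to S$ is finitely generated over $\F[\rmG]$, and the quotient of $Y$ by this kernel is a submodule of $S$. So $Y$ is generated by a finite-dimensional $\rmK$-stable subspace. As $\rmG=\ov B(K)\rmK$, this subspace also generates $Y$ under $\ov B(K)$. Hence $E_0$ is a finitely generated $A$-module. Being torsion-free, it embeds in $A^b$ for some $b$.

Take $y\ne0$ in the image of $\partial$. By Proposition \ref{prop:obstruction}(2), applied to $\pi\subset\Omega/\Pi$, we have $y\in PE_0$ for all but finitely many monic irreducible $P\in\F[h]$. There are infinitely many such $P$. They are pairwise comaximal in $A$, and each $P\neq h$ is a non-unit of $A$ because it is not a monomial. A non-zero coordinate of $y\in A^b$ thus has infinitely many non-associate prime factors. This is impossible, since $A$ is a unique factorization domain.
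\end{proof}

\begin{rmk}
Let $n=3$ and $k=\F_p$. If $\lam=(a,b,c)$ lies in the upper restricted alcove and $a-b,\,b-c\le p-3$, then $\lam$ and $\mu=(c+p-2,b,a-p+2)$ form a special pair. As in \cite{FLLMR}, weights in the lowest alcove are not covered. The proof in \cite{FLLMR} also has two by-products that ours does not recover: it exhibits principal series as subquotients of $\SS_t(\sig)$, and it computes the dimension of a supersingular locus in the Emerton--Gee stack.
\end{rmk}

\begin{rmk}
Let $n=2$, let $\lam$ be $q$-restricted, and write $\RG{\lam,\al_0^\vee}=r_0+pr_1$ with $0\le r_0\le p-1$. If $r_0\le p-3$ and $r_1\ge1$, then $(\lam,\lam-(r_0+1)\al_0)$ is a special pair. So Theorem \ref{thm:main} also applies to $\GL_2$ when $f\ge2$ (compare \cite[Remark 5.3]{FLLMR}). When $f=1$ there are no special pairs for $\GL_2$, in agreement with Breuil's theorem.
\end{rmk}

\end{document}
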